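\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\D}{\mathcal D}
\renewcommand{\Re}{\operatorname{Re}}

\title{\bf Irreversibility of the higher terms in the holographic entanglement entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The entanglement entropy of a large sphere contains terms $\mu_{d-2k}R^{d-2k}$. Daguerre, Ginzburg and Torroba conjectured that their changes along a renormalization group flow obey $(-1)^k\Delta\mu_{d-2k}\ge0$, and proved this for $k\le3$ in holographic flows with the null energy condition. We show that, for such flows, the conjecture holds for all but at most finitely many pairs $(d,k)$. We first prove the cases $k=4,5$ in every dimension, which settles the holographic conjecture for $d\le12$. We then prove it for all $k$ at once when $d$ exceeds an absolute constant, and there determine $\Delta\mu_{d-2k}$ up to a universal factor. The second proof combines an exact sum rule with the Herglotz representation. No assumption is made on the strength of the flow.
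\end{abstract}

\section{Introduction}

Renormalization group (RG) flows are irreversible in two, three and four dimensions \cite{Zam,CH,KS}, and strong subadditivity (SSA) of the entanglement entropy (EE) gives a common proof of these theorems \cite{CTT}. In higher dimensions SSA no longer reaches the universal part of the entropy. Holography is then a useful guide to what else may be true.

At large radius the vacuum EE of a sphere behaves as
\be
S(R)=\mu_{d-2}R^{d-2}+\mu_{d-4}R^{d-4}+\ldots\,,
\ee
down to a universal logarithm or constant. Let $\Delta\mu_{d-2k}$ be the coefficient for the flow minus that for the UV fixed point. Field theory gives $\Delta\mu_{d-2}\le0$ \cite{CMT} and $\Delta\mu_{d-4}\ge0$ \cite{CTT}. Continuing this pattern leads to the conjecture, which we take from Daguerre, Ginzburg and Torroba \cite{DGT},
\be\label{conj}
\D_k\equiv(-1)^k\Delta\mu_{d-2k}\ge0\,,\qquad 2k\le d\,.
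\ee
They proved it for $k\le3$ in Einstein gravity with the null energy condition (NEC), using a Hamilton-Jacobi (HJ) equation, and left $k\ge4$ open. The case $2k=d$ is the $A$-theorem, known holographically from \cite{FGPW,MS}, so we take $2k<d$ below.

To our knowledge $k=3$ has remained the best result. The inequality behind $k\le2$ has since been revisited using the quantum null energy condition \cite{CST}, bulk minimal surfaces \cite{DLPS} and modular theory \cite{Rashkov}. Multipartite holographic inequalities were applied to flows in \cite{BF}, but in $d=3$.

We obtain two results for holographic flows obeying the NEC. The metric function $f(z)$ and the conformal coordinate $t$ are defined in Sec.~\ref{sec:setup}. They satisfy $f\ge1$ and $t\le z$, with equality everywhere only for pure AdS. First, for $k\le5$ and every $d>2k$,
\be\label{res1}
\D_k\ \ge\ \frac1{4^{k-1}}\binom{2k-2}{k-1}\int_0^\infty\frac{dz}{z^{d-2k+1}}\left(1-f(z)^{\frac12-k}\right).
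\ee
This completes the holographic proof of \eqref{conj} for $d\le12$. Second, there is an absolute constant $d_0$ such that for $d\ge d_0$, every $k<d/2$ and every flow,
\be\label{res2}
\frac1{12}\,I_k\le\D_k\le\frac{20}{19}\,I_k\,,\qquad
I_k=\binom{\frac{d-3}2}{k-1}\int_0^\infty\frac{dt}{t^{d-2k+1}}\left(1-\Big(\frac t{z}\Big)^{d-1}\right).
\ee
In both cases $\D_k>0$ for any nontrivial flow. Eq.~\eqref{res2} is uniform in $k$, and includes the terms $R^2$ and $R$ adjacent to the universal one. We have not computed $d_0$, and our estimates would give a very large value. The finitely many cases with $13\le d<d_0$ and $6\le k<d/2$ remain open.

Sec.~\ref{sec:setup} fixes the setup, and Sec.~\ref{sec:sum} derives a sum rule valid for all $d$ and $k$. We prove \eqref{res1} in Sec.~\ref{sec:low} and \eqref{res2} in Sec.~\ref{sec:all}, and conclude in Sec.~\ref{sec:concl}. The Appendix proves the one estimate that needs large $d$.

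\section{Holographic setup}\label{sec:setup}

Throughout we write
\be
n=d-2\,,\quad N=d-1\,,\quad j=k-1\,,\quad p=d-2k=n-2j\ge1\,,\quad c_i=4^{-i}\binom{2i}{i}\,.
\ee

\subsection{Domain walls}

The flow is dual to the metric
\be
ds^2=\frac{\ell_{UV}^2}{z^2}\left(\frac{dz^2}{f(z)}+\eta_{\mu\nu}dx^\mu dx^\nu\right),\qquad f(0)=1\,,\quad f(\infty)=\frac{\ell_{UV}^2}{\ell_{IR}^2}\,,
\ee
with $f$ continuously differentiable for $z>0$. The NEC is $f'\ge0$. To remove the cutoff we assume $f-1=O(z^\nu)$ with $\nu>p$. For a deformation of dimension $\Delta$ this is the window $\Delta<(d+2k)/2$ of \cite{DGT}.

As in \cite{DLPS}, we use the conformal coordinate $t=\int_0^z dz/\sqrt f$, in which the NEC says that $z(t)$ is convex. Define
\be
\omega(t)=e^{-L(t)}=(t/z)^N\,,\qquad \lambda(t)=z/\partial_tz\,.
\ee
Convexity implies that $\omega$ decreases from $1$ to $(\ell_{IR}/\ell_{UV})^{N}$, and that
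\be\label{nec}
0<\lambda\le t\,,\qquad \partial_t\lambda\le1\,.
\ee

\subsection{Large radius expansion}

In units of $\mathrm{Vol}(S^{n})\ell_{UV}^{N}/4G$, the Ryu-Takayanagi entropy \cite{RT} of a sphere anchored at depth $t$ obeys \cite{DGT}
\be
(\partial_tS)^2+(\partial_RS)^2=R^{2n}/z^{2N}\,.
\ee
As in \cite{DGT}, $\mu_{d-2k}$ is the coefficient in the large $R$ solution that vanishes as $z\to\infty$; see also \cite{LM}. The difference $\Delta\mu_{d-2k}$ compares $f$ with $f=1$ at the same $z=\epsilon\to0$.

We absorb the signs by setting $\mu_{n-2i}=(-1)^ia_i$ and $A(t,T)=\sum_ia_i(t)T^{n-2i}$, which amounts to $R^2=-T^2$. Only terms with $i\le j$ are kept. The HJ equation becomes
\be\label{HJ}
\partial_TA=W\sinh\theta\,,\qquad-\partial_tA=W\cosh\theta\,,\qquad W=\omega(t)\,T^n/t^N\,.
\ee
With $\sinh\theta=\sum\sigma_iT^{-2i-1}$ and $\cosh\theta=\sum C_iT^{-2i}$, this is the recursion
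\be\label{rec}
\sigma_i=(n-2i)\frac{t^N}{\omega}\,a_i\,,\qquad a_i(t)=\int_t^\infty dt'\,\frac{\omega\,C_i}{t'^N}\,.
\ee
Here $C_0=1$, and $C_i$ is a polynomial in $\sigma_0,\ldots,\sigma_{i-1}$. It has weight $2i$ if $\sigma_m$ is given weight $2m+1$. By induction, for any positive nonincreasing $\omega$,
\be\label{crude}
|\sigma_i|\le K_d\,t^{2i+1}\,,
\ee
with $K_d$ depending only on $d$. For constant $\omega$ the solution has $\tanh\theta=t/T$ and
\be\label{ads}
A=\omega\,\mathcal S(T/t)\,,\qquad\mathcal S(x)=\sum_{i\le j}\frac{c_i}{n-2i}\,x^{n-2i}\,.
\ee
Therefore $\D_k=\lim_{z\to0}\,(c_jz^{-p}/p-a_j)$.

\section{A sum rule for all the coefficients}\label{sec:sum}

\subsection{Derivation}

We switch the flow on one scale at a time. Let $A(t,T;t_0)$ solve \eqref{rec} with $\omega(t)$ replaced by $\omega(\min(t,t_0))$. It equals $\omega(t_0)\mathcal S(T/t)$ for $t\ge t_0$. By \eqref{crude} and dominated convergence, it tends to the true solution as $t_0\to\infty$.

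Differentiating \eqref{HJ}, we find that $B=\partial_{t_0}A$ satisfies, for $t\le t_0$,
\be
\partial_tB+\tanh\theta\;\partial_TB=0\,,\qquad B|_{t=t_0}=\omega'(t_0)\,\mathcal S(T/t_0)\,.
\ee
Hence $B$ is constant along the characteristics of \eqref{HJ},\footnote{Characteristics also appear in \cite{DGT}, for an approximate equation linearized around the area term. Here the linearization is around the full solution, so no approximation is made.}
\be\label{char}
\frac{dT}{dt}=\tanh\theta\,,\quad\frac{d\theta}{dt}=\frac N\lambda\tanh\theta-\frac nT\,;\qquad T(t_0)=T_0\,,\quad\tanh\theta(t_0)=\frac{t_0}{T_0}\,.
\ee
We need the coefficient of $T^p$ in $\mathcal S(T_0/t_0)$, where $T=T(t)$. Let $u_0=t_0^2/T_0^2$, and let square brackets extract coefficients. Integrating by parts in the residue (Lagrange inversion) gives
\be
[T^p]\,\mathcal S=\frac1{2\pi i\,p}\oint T^{-p}\,d\mathcal S=\frac{t_0^{-p}}p\,[u_0^j]\,(1-u_0)^{-1/2}\Big(\frac{T_0}{T}\Big)^p .
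\ee
By \eqref{crude}, the last coefficient is bounded uniformly in $t\le t_0$ and converges as $t\to0$.

Now integrate $B$ over $t_0\in(t,\infty)$. The lower endpoint contributes $\omega c_jt^{-p}/p$ to $a_j$, which differs from $c_jz^{-p}/p$ by $O(t^{\nu-p})$. Writing $T(0)^2=T_0^2-t_0^2\,Y(u_0)$ and sending $t\to0$, we obtain
\be\label{sum}
\D_k=\frac1p\int_0^\infty\frac{|d\omega(t_0)|}{t_0^{\,p}}\,G(t_0)\,,\qquad G=[u_0^j]\,(1-u_0)^{-\frac12}\big(1-u_0Y(u_0)\big)^{-\frac p2}\,.
\ee
The same function $Y$ controls every $k$, and it depends only on the geometry at $t<t_0$. If that part is pure AdS, then $Y=1$ and
\be
G=G_0\equiv[u_0^j](1-u_0)^{-\frac{p+1}2}=\binom{\frac{d-3}2}{k-1}\,.
\ee
Replacing $G$ by $G_0$ in \eqref{sum} gives the integral $I_k$ of \eqref{res2}.

\subsection{The characteristic equations}

Rescale so that $t_0=1$. Set $t=e^{-r}$, $L=L(1)$ and $l(r)=L-L(t)$, and let a dot denote $d/dr$. Thus $l$ increases from $0$ to $L$, and $N+\dot l=Nt/\lambda$. We use the variables
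\be
u=\frac{t^2}{T^2}\,,\quad w=1-u\,,\quad E=1-\frac wu\sinh^2\theta\,,\quad\kappa=\frac Tt\tanh\theta=\frac{\sqrt{1-E}}{\sqrt{1-uE}}\,.
\ee
Pure AdS has $E=0$. With $h=E/(1-E)$ we have $\kappa^{-2}=1+wh$. Eq.~\eqref{char} gives $\frac d{dr}\log\sinh\theta=n/\kappa-N-\dot l$, and so
\be\label{ode}
\dot u=2u(u\kappa-1)\,,\qquad\dot E=-\Gamma E+2\dot l\,(1-E)\,,\qquad\Gamma=\frac{2\kappa(nw+u\kappa)}{1+\kappa}\,,
\ee
with $u(0)=u_0$ and $E(0)=0$. Also
\be\label{Y}
Y=2\int_0^\infty t^2\kappa\,dr\,.
\ee
These equations are holomorphic in the domain $|E|<1$, $|uE|<1$, where $\Re\kappa>0$.

Define $\beta=-\frac12\log(1-|E|)$ and $H=|E|/(1-|E|)\ge|h|$. Almost everywhere, $\frac d{dr}|E|\le-|E|\Re\Gamma+2\dot l(1-|E|)$. This integrates to
\be\label{damp}
\beta(r)+\frac12\int_0^rH\,\Re\Gamma\,dr'\le l(r)\,.
\ee

For real $0\le u_0<1$ we have $E\ge0$, $0<\kappa\le1$ and $\Gamma>0$, and $u$ does not increase. So the solution exists for all $r$. Moreover $\frac12H\Gamma\ge n(1/\kappa-1)$, and \eqref{damp} gives $\int(1/\kappa-1)\,dr\le L/n$. Jensen's inequality for the probability measure $2t^2dr$ then yields $1/Y\le1+2L/n$, and hence
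\be\label{real}
Y(u_0)\ge e^{-2L/n}\,,\qquad0\le u_0<1\,.
\ee

\section{Analysis of the $R^{d-8}$ and $R^{d-10}$ terms}\label{sec:low}

For low $k$ we work directly with the recursion. Let $y_i(z)$ be the ratio of $a_i$ to its AdS value at the same $z$, so that $\sigma_i=c_iy_iz^{2i+1}$, and write $C_i=c_iP_iz^{2i}$. Then \eqref{rec} reads
\be\label{avg}
y_i=\big\langle f^{-1/2}P_i\big\rangle_i\,,\qquad\langle F\rangle_i(z)\equiv(n-2i)\int_1^\infty\frac{ds}{s^{n-2i+1}}\,F(sz)\,.
\ee
Expanding $\cosh\theta=\sqrt{1+\sinh^2\theta}$, with $x=y_0$ and $y=y_1$, gives
\begin{align}
P_0&=1\,,\qquad P_1=x^2\,,\qquad3P_2=4xy-x^4\,,\nonumber\\
5P_3&=6xy_2+2y^2-4x^3y+x^6\,,\\
35P_4&=40xy_3+24(x^3-y)(x^2y-y_2)-5x^8\,.\nonumber
\end{align}

Each $\langle\cdot\rangle_i$ is an average over the region deeper than $z$, and it shifts further into the IR as $i$ grows. By the NEC, $f^{-1/2}$ is nonincreasing. It follows that $x$ and $y$ are positive and nonincreasing, and that $\langle f^{-1/2}\rangle_i\le x\le f^{-1/2}$. In particular,
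\be\label{rule}
\langle f^{-1/2}F\rangle_i\le xF\qquad\text{for every nonincreasing }F\ge0\,.
\ee
The $P_i$ need not be positive or monotonic. We bound each by polynomials in $x,y$ with coefficients of one sign, and apply \eqref{rule} to those.

From $P_1$ we get $y\le x^3$. Then $-x^4/3\le P_2\le xy\le x^4$, so
\be
-\tfrac13x^5\le y_2\le x^2y\,.
\ee
The upper bound gives
\be
5P_3\le2x^3y+2y^2+x^6\le5x^6\,,\qquad5y_3\le x\,(2x^3y+2y^2+x^6)\,.
\ee
For $P_4$ we also use the lower bound on $y_2$. With $q=y/x^3\in(0,1]$,
\be
\frac{35P_4}{x^8}\le8(2q+2q^2+1)+24(1-q)\big(q+\tfrac13\big)-5=35-8(1-q)(3-q)\le35\,.
\ee
Thus $P_j\le x^{2j}\le f^{-j}$ for $j\le4$. Since \eqref{avg} gives
\be
\D_k=c_j\int_0^\infty\frac{dz}{z^{p+1}}\left(1-f^{-1/2}P_j\right),
\ee
this proves \eqref{res1}. In particular $\Delta\mu_{d-8}\ge0$ and $\Delta\mu_{d-10}\le0$. The bound is pointwise, so it also holds at finite cutoff.

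\section{All the terms in large dimension}\label{sec:all}

We do not try to show that $G$ in \eqref{sum} is positive. The measure $|d\omega|=e^{-L}dL$ suppresses the scales at which the geometry is far from the UV one, and positivity on average is enough. The input is the following bound, proved in the Appendix. We fix $\gamma=1/20$.

\medskip\noindent\textbf{Proposition.} \emph{There is an absolute constant $d_0$ such that, for $d\ge d_0$, every flow and every $t_0$, the function $Y$ is holomorphic in the disc $|u_0|<\rho\equiv e^{-2\gamma L/n}$ and satisfies $|Y|\le1/\rho$ there.}

\subsection{A bound on Taylor coefficients}

\noindent\textbf{Lemma.} \emph{Let $F(\zeta)=\sum b_m\zeta^m$ be holomorphic in $|\zeta|<1$, with real coefficients, $b_0=1$ and $\Re F\ge\frac12$. Suppose that $F(\zeta)\ge(1-e^{-\eta}\zeta)^{-1}$ for $0<\zeta<1$, where $\eta\ge0$. Then}
\be\label{lemma}
|b_m|\le1\,,\qquad b_m\ge\varphi(m\eta)\,,\qquad\varphi(x)\equiv1-\frac{3x}{2+x}\,.
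\ee

To prove this we use the Herglotz theorem \cite{Duren}. It states that a holomorphic function on the disc with nonnegative real part and value $1$ at the origin is an average of the functions $(1+\zeta e^{i\alpha})/(1-\zeta e^{i\alpha})$. Applied to $2F-1$, it gives $b_m=\mathbb E\cos2m\phi$ for a random variable $\phi\in[0,\pi/2]$. Hence $|b_m|\le1$.

At $\zeta=(1-\tau)/(1+\tau)$, the same representation and the hypothesis give
\be
\mathbb E\,\frac1{1+\tau^2\cot^2\phi}=\frac{1-\tau(2F-1)}{1-\tau^2}\le\frac{\tanh(\eta/2)}{\tau+\tanh(\eta/2)}\le\frac\eta{2\tau+\eta}
\ee
for $0<\tau<1$, and by continuity at $\tau=1$. Take $\tau=1/m$. Using $\cot\phi\le1/\phi$ and the inequality\footnote{This is clear for $x^2\ge2$. Otherwise use $\csc^2x\ge x^{-2}+\frac13+\frac{x^2}{15}+\frac{2x^4}{189}$, which reduces it to $\frac1{2s}+\frac s{10}+\frac{s^2}{63}\ge\frac12$ with $s=x^2$. The left side is convex. Its tangent at $s=9/5$ has positive slope and exceeds $\frac12$ at $s=0$.} $(1+x^{-2})\sin^2x\le\frac32$, we find
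\be
1-\cos2m\phi\le\frac3{1+\tau^2\cot^2\phi}\,.
\ee
Averaging proves \eqref{lemma}.

The bound survives multiplication. If $|b^{(a)}|\le1$ and $b^{(a)}\ge\varphi(x_a)$ with $x_a\ge0$, then
\be\label{prod}
\prod_ab^{(a)}\ge\varphi\Big(\sum_ax_a\Big).
\ee
For $\sum x_a<1$ this holds because $\varphi$ is positive and log-concave on $[0,1)$, with $\varphi(0)=1$. For $\sum x_a\ge1$ the right side is nonpositive. A negative product is at least as large as any of its negative factors, and $\varphi$ is decreasing, so \eqref{prod} holds again.

\subsection{Irreversibility}

Put $u_0=\rho\zeta$ and define
\be
F_1=\frac1{1-\rho\zeta}\,,\qquad F_2=\frac1{1-\rho\zeta\,Y(\rho\zeta)}\,,\qquad F_3=\sqrt{F_1F_2}\,.
\ee
By the Proposition and \eqref{real}, $F_1$ and $F_2$ satisfy the hypotheses of the Lemma with $\eta=2(1+\gamma)L/n$. So does $F_3$, because the cosine is log-concave on $(-\frac\pi2,\frac\pi2)$.

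For odd $p$ we write $\rho^jG=[\zeta^j]F_3F_2^{(p-1)/2}$. For even $p$ we write $\rho^jG=[\zeta^j]F_1^{1/2}F_2^{p/2}$, where the coefficients of $F_1^{1/2}$ are $c_m$ times those of $F_1$. In both cases $\rho^jG$ is a sum of products $\prod_a b^{(a)}_{m_a}$ with $\sum m_a=j$, with positive weights that add up to $G_0$. Therefore $\varphi(j\eta)\le\rho^jG/G_0\le1$.

The function $\psi(x)=e^{\gamma x}\varphi((1+\gamma)x)$ is decreasing, and $2jL/n\le L$. We conclude that
\be\label{Gb}
\psi(L)\le G/G_0\le e^{\gamma L}\,,
\ee
where the bounds no longer depend on $d$ or $k$.

It remains to average. Let $b=2(1-\gamma)/(1+\gamma)=38/21$. The Cauchy-Schwarz inequality with test function $6-x$ gives $\int_0^\infty e^{-x}dx/(b+x)\ge25/(26b+18)$. Hence
\be
\int_0^\infty e^{-L}\psi(L)\,dL\ge\frac{20}{19}\left(\frac{75b}{26b+18}-2\right)=\frac{20}{19}\cdot\frac{59}{683}>\frac1{12}\,,
\ee
while $\int_0^\infty e^{-L}e^{\gamma L}dL=\frac{20}{19}$. Since $\psi$ decreases and $e^{\gamma L}$ increases, their averages over any initial interval $[0,L_1]$ are at least $\frac1{12}$ and at most $\frac{20}{19}$, respectively. For every $t$, then,
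\be
\frac{1-\omega(t)}{12}\le\int_0^t|d\omega(t_0)|\,\frac{G(t_0)}{G_0}\le\frac{20}{19}\,\big(1-\omega(t)\big)\,.
\ee
Multiplying by $G_0t^{-p-1}$, integrating over $t$ and using \eqref{sum} proves \eqref{res2}.

\section{Conclusions and future directions}\label{sec:concl}

We have shown that the NEC implies $(-1)^k\Delta\mu_{d-2k}\ge0$ for the whole large radius expansion when $d\le12$ or $d\ge d_0$, and for $k\le5$ in any dimension. For $d\ge d_0$, each $\D_k$ is within a universal factor of $I_k$, and the $I_k$ are explicit multiples of the moments of one positive function, $1-\omega$. These are statements about bulk geometries, and they do not require a known dual field theory.

The main open problem is to remove the gap in $d$. Large $d$ enters only through the Proposition, which concerns the two equations \eqref{ode} and makes no reference to $k$. Proving it in a given dimension would give \eqref{res2} in that dimension. It would also be interesting to find a field theory interpretation of the measure $|d\omega|$ in \eqref{sum}, whose total mass is the relative change in the universal term.

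\appendix
\section{Proof of the Proposition}

We may assume $L>0$ and $u_0\ne0$. The symbols $O$, $o$ and $C$ refer to $n\to\infty$, and are uniform in the flow, in $r$ and in $|u_0|<\rho$. We will show that the solution of \eqref{ode} exists for all $r$ and that
\be\label{goal}
|Y|\le1+o(L/n)\,,
\ee
which is at most $1/\rho$ for large $n$.

We argue by continuity. We assume on $[0,r]$ some inequalities that hold strictly at $r=0$, and recover them in strict form, so that they hold for all $r$. They keep $(u,E)$ in a compact subset of the domain of \eqref{ode} that is independent of $u_0$. Then \eqref{Y} converges uniformly and $Y$ is holomorphic.

\subsection{Preliminaries}

Let $X=T^2-t^2$, $X_0=1/u_0-1$ and $\delta(r)=n\int_0^rt^2(1-\kappa)\,dr'$. Then
\be
X=X_0+\frac{2\delta}n\,,\qquad Y=1-\frac{2\delta(\infty)}n\,,\qquad t^2w=uX\,,\qquad|w|\ge\frac{|X|}{1+|X|}\,,
\ee
\be\label{rew}
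\Re\frac1w=\frac12+\frac{1-|u|^2}{2|w|^2}=1-\frac{t^2}2+t^2\,\frac{|1+X|^2-1}{2|X|^2}\,.
\ee
We will use three facts.

(i) If $\Re\delta(\infty)\ge-o(L)$ and $|\delta(\infty)|^2=o(nL)$, then \eqref{goal} holds. If $\Re\delta\ge-o(L)$ and $|X_0\delta|=o(L)$ at some $r$, then
\be\label{keep}
|u|^{-1}\ge|1+X|\ge1+\tfrac32\gamma L/n\,.
\ee
The second inequality follows from $1+X=(1+2u_0\delta/n)/u_0$ and $|1-u_0|\le|X_0|$. The first follows from $1/u=1+X/t^2$ and the convexity of $a\mapsto|1+aX|$.

(ii) If $J(0)=0$, then $\int_0^rt^2dJ=t^2J(r)+2\int_0^rt^2J\,dr'$ is an average of values of $J$.

(iii) If $\Re w>0$ and $\Re(1/w+h)>0$, then
\be\label{gam}
\Re\Gamma\ge\frac{|\kappa|}{|1+\kappa|}\,n\Re w+\Re\frac{2u\kappa^2}{1+\kappa}\,.
\ee
Indeed, $1/w+h=1/(w\kappa^2)$, so $w$, $\kappa$ and $w\kappa^2$ all lie in the right half-plane. Thus $\arg(w\kappa)$ is the mean of $\arg w$ and $\arg(w\kappa^2)$. Concavity of the cosine gives $\Re(w\kappa)\ge\frac12|\kappa|\Re w$. Inserting this in $\Re\frac{w\kappa}{1+\kappa}=\big(\Re(w\kappa)+|\kappa|^2\Re w\big)/|1+\kappa|^2$ proves \eqref{gam}. To check the hypothesis we will use $\Re h\ge-\frac12+\frac14(1-|E|)$.

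\subsection{The case $L\le\sqrt{\log n}$}

Write $a\lesssim b$ for $a\le n^{o(1)}b$, so that $e^L\lesssim1$. Call the initial data \emph{near} if $|X_0|\le n^{-1/4}$, and \emph{far} otherwise. We assume
\be
\beta\le L+1\,,\qquad|\delta|\le n^{1/8}L\,,\qquad\text{and, for near data,}\quad|1+X|\ge1+\gamma L/n\,.
\ee
For near data, \eqref{rew} gives $\Re(1/w)>\frac12$ and $|u|<1$. For far data we have $|X|\ge\frac12n^{-1/4}$ and $|1+X|\ge1-2n^{-7/8}L$, so $\Re(1/w)\ge\frac12-n^{-1/3}$. In both cases $|w|\le3$, $\Re w\ge|w|^2/3$ and $|u|\le1+O(n^{-1/3})$.

Since $1-|E|\gtrsim1$, it follows that $1-|uE|\gtrsim1$ and that (iii) applies. Also $|\kappa|^{\pm1}\lesssim1$ and $|1-\kappa|=|wh\kappa^2/(1+\kappa)|\lesssim|w|$. Hence
\be
\Re\Gamma\ge1+n^{1-o(1)}|w|^2-n^{o(1)}|w|\ge1-n^{-1/2}+n^{9/10}|w|^2\,.
\ee
Now \eqref{damp} gives $\beta\le L$, together with
\be\label{ints}
\beta+\frac12\int_0^rH\,dr'\le l+o(L)\,,\qquad\int_0^rH|w|^2dr'\le2n^{-9/10}L\,.
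\ee
By Cauchy-Schwarz, $\int H|w|\,dr=O(n^{-9/20}L)$.

Define $\chi=\frac12\int_0^Edx/\sqrt{(1-x)(1-ux)}$. From \eqref{ode},
\be
\dot\chi=\kappa\dot l-n(1-\kappa)-\frac{u\kappa^3}{1+\kappa}\,h+\dot u\,\partial_u\chi\,.
\ee
We have $|\chi|+|\partial_u\chi|\lesssim|E|\le\min(H,2L)$ and $|\dot u|+\big|\frac{u\kappa^3}{1+\kappa}-\frac12\big|\lesssim|w|$. Therefore
\be\label{dsmall}
\delta(r)=\int_0^rt^2\Big(\kappa\,dl-d\chi-\frac h2\,dr'\Big)+o(L)\,.
\ee
In particular $|\delta|\lesssim L$, which recovers the second assumption.

For near data, $t^2|1-\kappa|\lesssim|X|\le2n^{-1/4}$, so we may replace $\kappa\,dl$ by $dl$ in \eqref{dsmall}. Also $|\chi|\le\beta$, because $|u|<1$. By \eqref{ints}, the function $J=l-\chi-\frac12\int h\,dr$ has $\Re J\ge-o(L)$. By (ii), $\Re\delta\ge-o(L)$. Then (i) recovers the third assumption and gives \eqref{goal}.

For far data, $|w|\ge\frac13n^{-1/4}$, so \eqref{ints} gives $\int H\,dr=O(n^{-2/5}L)$. After integrating $d\chi$ by parts, \eqref{dsmall} becomes $\delta(\infty)=\int t^2\kappa\,dl+o(L)$. Since $\Re\kappa>0$, (i) gives \eqref{goal}.

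\subsection{The case $L\ge\sqrt{\log n}$}

We assume $|u|^{-1}\ge1+\gamma L/n$. For large $n$ this implies $1-|u|\ge8/n$, and so $|\kappa|^2\le2/(1-|u|)\le n/4$. Using $\frac{\kappa^2}{1+\kappa}=\kappa-\frac\kappa{1+\kappa}$ and $2\Re w=|w|^2+1-|u|^2$ in \eqref{gam}, we find
\be
\Re\Gamma\ge\frac{|\kappa|}{|1+\kappa|}\Big(\frac n2|w|^2+4-2-2|w\kappa|\Big)>0\,.
\ee
So $\beta\le l$ by \eqref{damp}.

Let $g=T\theta/t$ and $Z=w/(1-E)$. Integrating $d\theta$ along the rescaling $\sinh\theta\to e^{-x}\sinh\theta$ gives the first equality in
\be\label{g}
g=\int_0^\infty\frac{dx}{\sqrt{u+Ze^{2x}}}=\frac12\log^+\frac1{|Z|}+O(1)\,,
\ee
where $\log^+=\max(\log,0)$. The integral continues $g$ holomorphically to $|u|,|E|<1$. For the estimate, first let $|w|\le\frac12$. Where $|Z|e^{2x}\le|u|/2$ the integrand is $1+O(|w|+|Z|e^{2x})$, and $|Z|\ge|w|/2$. On the remaining range the integrand is at most $\big||u|-|Z|e^{2x}\big|^{-1/2}$ in modulus, which integrates to $O(1)$. If $|w|\ge\frac12$, then $|Z|\ge\frac14$ and this last bound applies to the whole integral. Since $|w|\ge8/n$, we get
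\be
M\equiv1+\sup|g|=O(\log n)\,.
\ee

By \eqref{char},
\be\label{geq}
\dot g=n-(N+\dot l)\kappa+(1-u\kappa)g\,,\qquad\frac d{dr}\frac{ug^2}2=ug\big(n-(N+\dot l)\kappa\big)\,.
\ee
Eliminating $u\kappa g$ and using $N+\dot l=Nt/\lambda$ gives
\be
Nt^2\kappa=t\lambda\,(n+g-\dot g)-\frac{\lambda^2}N\Big(nug-\frac d{dr}\frac{ug^2}2\Big).
\ee
By the NEC \eqref{nec}, $\lambda$ has total variation at most $2$ on $(0,1]$. So $t\lambda$ and $\lambda^2$ have total variation at most $4$, and integration by parts yields
\be\label{bv}
T_0^2-T^2=2\int_0^rt^2\kappa\,dr'=\frac{2n}N\int_t^1\lambda\,dt'+O(M/n)\,.
\ee
Since $0\le\int(t-\lambda)\,dt=\frac1N\int t\lambda\,dl\le L/N$, we also have $\delta=O(L+M)$.

Suppose that $M=o(L)$. Then \eqref{bv} gives $|T_0^2-T^2|\le1-t^2+o(L/n)$. Hence $|T|^2\ge t^2+\frac32\gamma L/n$, which recovers the assumption, and \eqref{goal} follows at $t=0$. This covers $L\ge\log^2n$. If $L\le\log^2n$, then $X-X_0=O(n^{-1}\log^2n)$. If also $|X_0|\ge\log^{-6}n$, then $|w|\ge\frac13\log^{-6}n$ and $M=O(\log\log n)=o(L)$, so this case is covered too.

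There remains the case $L\le\log^2n$, $|X_0|\le\log^{-6}n$. Here $\delta=O(\log^2n)$, so by (i) it is enough to show $\Re\delta\ge-o(L)$. Another combination of \eqref{geq} is
\be
N(1-\kappa)=\Big(1-\frac{ug}N\Big)(1+\kappa\dot l)-wg+\frac d{dr}\Big(g-\frac{ug^2}{2N}\Big).
\ee
We integrate this against $t^2dr$. Using $|\kappa|\le\sqrt n$, $|g|=O(\log n)$ and $t^2|w|\le\min(|X|,2t^2)\le t\sqrt{2|X|}$, we obtain
\be
\delta(r)=\int_0^rt^2dJ+O(1)\,,\qquad J=g-g(0)+\int_0^r\kappa\,dl\,.
\ee

Since $|X_0|\ge1/\rho-1\ge1/n$, we have $|X|\le C|X_0|\log^2n$. Fix $r$. On $[0,r]$ we then have $|w|\le e^{-2m}$, where
\be
m=\tfrac12\log(1/|X_0|)-r-\log\log n-C\,,
\ee
and so $|Z|\le e^{2(l-m)}$. By \eqref{g},
\be
\Re g(r)\ge\max(m-l,0)-C\,,\qquad g(0)=\tfrac12\log(1/|X_0|)+O(1)\,.
\ee
From $\kappa^{-2}=1+ZE$ and $\Re\kappa>0$ we have $\Re\kappa\ge\max(0,1-C|Z|)$, so
\be
\int_0^r\Re\kappa\,dl\ge\min(l,m)-C\,.
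\ee
Adding these bounds gives $\Re J(r)\ge-r-\log\log n-C$. By (ii), $\Re\delta\ge-\log\log n-C=-o(L)$. Fact (i) now recovers the assumption and gives \eqref{goal}. This completes the proof.

\end{document}
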